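\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Po}{\mathring{P}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Instability of solitons into spheres]{Instability of harmonic map flow solitons into high dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boling, Kelleher and Streets proved that an entropy stable soliton $\R^m\to S^n$ of harmonic map flow has entropy at most $\frac{3n}{4(n-2)}$. We show that once $n$ exceeds a universal constant, every such soliton is constant, whatever the value of $m$. For arbitrary $n$ we reach the same conclusion when $m<n$, and in the remaining cases we lower the bound to $\frac{n+1}{4(n-2)}$. Along the way we prove a sharp lower bound for the entropy of a smooth sphere-valued map in terms of its Gaussian mean.
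\end{abstract}

\maketitle

\section{Introduction}

Colding and Minicozzi \cite{CM} showed that spheres and cylinders are the only entropy stable singularity models for mean curvature flow of hypersurfaces. Zhang \cite{Zhang} carried the $\FF$-functional and the entropy $\lambda$ over to harmonic map flow. There the models are solitons, which arise as blowup limits at type I singularities \cite{GH}. For round targets, Boling, Kelleher and Streets \cite[Theorem 1.3]{BKS} proved that an entropy stable soliton $f:\R^m\to S^n$, $n\geq3$, satisfies
\begin{equation}\label{eq:BKS}
\lambda(f)\leq\frac{3n}{4(n-2)}.
\end{equation}
This limits the size of a stable soliton, but does not say whether a nonconstant one exists. Our main result settles that question for all spheres of high dimension. Below, a soliton is called \emph{stable} if it has finite entropy and is either entropy stable or $\FF$-stable; see \S\ref{s:prelim} for these terms. We assume neither symmetry nor a pointwise growth bound.

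\begin{thm}\label{thm:main}
There is a universal constant $n_0$ such that for every $n\geq n_0$ and every $m$, any stable soliton $f:\R^m\to S^n$ is constant.
\end{thm}

Nonconstant solitons into $S^n$ exist for every $n\geq3$, since Fan \cite{Fan} constructed corotational ones $\R^n\to S^n$ for $3\leq n\leq6$. In each of these four dimensions there is a corotational soliton which is stable under corotational perturbations, by work of Biernat, Donninger and Sch\"orkhuber \cite{BD,BDS} and of Angerer, Kistner and Sch\"orkhuber \cite{AKS}. Bizo\'n and Wasserman \cite{BW} showed by an ODE argument that no nonconstant corotational soliton $\R^n\to S^n$ exists when $n\geq7$. This suggests that $n_0=7$. Our proof is effective, but the value it gives is far larger and we have not computed it. The next two results need no largeness assumption.

\begin{thm}\label{thm:mn}
If $m<n$, then any stable soliton $f:\R^m\to S^n$ is constant.
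\end{thm}

\begin{thm}\label{thm:bound}
If $n\geq3$ and $f:\R^m\to S^n$ is a stable soliton, then
\[
\lambda(f)<\frac{n+1}{4(n-2)}.
\]
\end{thm}

The difficulty in Theorem \ref{thm:main} is that the radial projection $y/|y|:\R^{n+1}\to S^n$ is a singular soliton, and it satisfies the stability inequality that we use. Smoothness must therefore enter the proof, and it must do so uniformly in $m$. It enters through the following statement, which does not involve the soliton equation. Here $\bar f$ denotes the Gaussian mean of $f$.

\begin{thm}\label{thm:lower}
If $n\geq31$, then every smooth map $f:\R^m\to S^n$ satisfies
\[
2\lambda(f)+|\bar f|^2\geq\frac{n-1}{2(n-2)}.
\]
For $m\geq n$ the constant on the right cannot be increased.
\end{thm}

To prove Theorem \ref{thm:main} we show that a nonconstant stable soliton would satisfy $2\lambda(f)+|\bar f|^2\leq\frac{n}{2(n-1)}+O(n^{-17/8})$. The leading term is the value for the radial projection. It lies below the constant of Theorem \ref{thm:lower} by $\frac1{2(n-1)(n-2)}$, which exceeds the error for large $n$. Two devices give this precision. One is a truncated norm of $df$ which obeys a Kato inequality with constant close to $2$ in every dimension. The other is the observation that the dilation field, having eigenvalue $-1$, is almost orthogonal to our test fields, which are approximate eigenfields with eigenvalue $-\frac12$.

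Several ideas come from earlier work. Conformal vector fields on the target are the test fields of \cite{BKS}. Multiplying them by $|df|$ and comparing with the Bochner formula is the method of Schoen and Uhlenbeck \cite{SU}, refined by Lin and Wang \cite{LW}. Colding and Minicozzi \cite{CM2} use analogous fields for mean curvature flow. The closest elliptic result is due to Li \cite{Li}, who shows that a nonconstant harmonic map $S^p\to S^n$ with $6\leq p<n$ has index at least $p+2$. Theorem \ref{thm:mn} is a counterpart for solitons, with a different proof. Li also separates the mean and the linear part of the map from its higher modes, as we do in \S\ref{s:high}. The decomposition of Gaussian space into spheres in \S\ref{s:lower} is used for a related problem in \cite{HNPTW}.

The paper is arranged as follows. In \S\ref{s:prelim} we fix notation and reduce entropy stability to $\FF$-stability. In \S\ref{s:stab} we derive a scalar stability inequality and prove Theorems \ref{thm:bound} and \ref{thm:mn}. Theorem \ref{thm:lower} is proved in \S\ref{s:lower}, and Theorem \ref{thm:main} in \S\ref{s:high}.

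\section{Solitons, entropy and stability}\label{s:prelim}

This section collects the identities satisfied by solitons and relates the two notions of stability.

\subsection{Gaussian notation}

Unless indicated otherwise, integrals are taken against $d\gamma=(4\pi)^{-m/2}\exp(-|x|^2/4)\,dx$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\gamma)$, and $W^{1,2}$ for the Gaussian Sobolev space, in which $C_c^\infty$ is dense. Repeated indices are summed, and $|\cdot|$ is the Hilbert--Schmidt norm.

The operator $\LL=\Delta-\frac12x\cdot\nabla$ has eigenvalue $-\frac j2$ on the Hermite polynomials of degree $j$. For a vector valued $u\in W^{1,2}$ write
\[
u=\bar u+Ax+h,\qquad \bar u=\int u,\qquad A=\int du,
\]
so that $h$ consists of the terms of degree at least two. The Hermite expansion gives
\begin{equation}\label{eq:herm}
\|u\|^2=|\bar u|^2+2|A|^2+\|h\|^2,\qquad \|h\|\leq\|dh\|\leq\|du\|,\qquad \|u-\bar u\|^2\leq2\|du\|^2,
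\end{equation}
and, if $\LL u\in L^2$,
\begin{equation}\label{eq:herm2}
\|dh\|^2\leq2\|\LL u\|^2-\|du\|^2 .
\end{equation}

We often split $x=(y,z)\in\R^d\times\R^{m-d}$ orthogonally. Then $r=|y|$, and $u_r$ is the derivative in the direction $y/r$. For $d\geq5$,
\begin{equation}\label{eq:moments}
\int r^2=2d,\quad\int(r^2-2d)^2=8d,\quad\int r^{-2}=\frac1{2(d-2)},\quad\int r^{-4}=\frac1{4(d-2)(d-4)}.
\end{equation}

For a smooth map $f:\R^m\to S^n\subset\R^{n+1}$, let $\nabla$ be the pullback connection and put
\[
f_i=\partial_if,\quad w=|df|,\quad e=w^2,\quad \tau=\tfrac12x_if_i,\quad S_{ij}=\nabla_if_j,\quad P=f_i\otimes f_i .
\]
Thus $S$ is symmetric in $i,j$ and $|\nabla w|\leq|S|$ almost everywhere. The tensor $P$ is a nonnegative endomorphism of $T_fS^n$ with trace $e$.

\subsection{Entropy and soliton identities}

\begin{defn}
For $x_0\in\R^m$ and $t_0>0$ set
\[
\FF_{x_0,t_0}(f)=\frac{t_0}2\int e(x_0+\sqrt{t_0}\,x)\,d\gamma(x),\qquad\lambda(f)=\sup_{x_0,t_0}\FF_{x_0,t_0}(f).
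\]
A smooth map $f:\R^m\to S^n$ is a \emph{soliton} if $\LL f=-ef$. Equivalently $S_{ii}=\tau$, or $f(x/\sqrt{-t})$ solves harmonic map flow.
\end{defn}

If $\lambda(f)<\infty$ then $\int_{B_R}e\,dx\leq CR^{m-2}$. Hence all polynomial moments of $e\,d\gamma$ are finite, and $\FF_{x_0,t_0}(f)$ is smooth in $(x_0,t_0)$. We write $E=\int e$. The next two lemmas are known \cite{Zhang,BKS}; we recall the proofs to show that finite entropy suffices.

\begin{lemma}\label{lem:SE}
Let $f$ be a soliton of finite entropy. If a smooth vector field $X$ and its first derivatives grow polynomially, then
\begin{equation}\label{eq:SE}
\int e\left(\tfrac12x\cdot X-\dv X\right)=-2\int\ip{f_i,f_j}\,\partial_iX_j .
\end{equation}
In particular, for any splitting $x=(y,z)$,
\begin{equation}\label{eq:ids}
\int e\,x_i=0,\qquad\int e\,(r^2-2d)=-4\|d_yf\|^2,\qquad(\tau,f_i)=0 .
\end{equation}
If $f$ is nonconstant, then $m\geq3$ and $\tau\not\equiv0$.
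\end{lemma}

\begin{proof}
For compactly supported $X$, integrate $\ip{\LL f,X_jf_j}=0$ by parts twice. A cutoff gives the general case. The first two identities in \eqref{eq:ids} come from constant $X$ and from $X=y$. For the third, compare $X=|x|^2\xi$ with $X=(x\cdot\xi)x$ for constant $\xi$. Taking $d=m$ gives $\int e|x|^2=2(m-2)E$, so $m\geq3$ when $E>0$. Finally, if $\tau\equiv0$ then $f$ is constant along rays and so equals $f(0)$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $f$ be a soliton of finite entropy. For every $(x_0,t_0)$, the function
\[
s\mapsto\FF_{x_0/\sqrt s,\;1+(t_0-1)/s}(f)
\]
is nondecreasing on $[1,\infty)$. Consequently $\lambda(f)=\FF_{0,1}(f)=E/2$.
\end{lemma}

\begin{proof}
Let $u(x,t)=f(x/\sqrt{-t})$. By scaling, the displayed function equals $\FF_{x_0,t_0-1+s}(u(\cdot,-s))$. This is the quantity in Struwe's monotonicity formula \cite{Struwe} based at $(x_0,t_0-1)$. The errors from a spatial cutoff in that formula vanish in the limit, since $|\partial_tu|\leq|x||du|/(2|t|)$ and the energy grows polynomially. Letting $s\to\infty$ gives the last claim.
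\end{proof}

\subsection{Two notions of stability}

For a soliton $f$, the Jacobi operator on sections of $f^*TS^n$ and its quadratic form are
\[
LV=-\nabla_i\nabla_iV+\tfrac12\nabla_xV-eV+PV,\qquad Q(V)=(LV,V).
\]
Differentiating the soliton equation gives \cite[Proposition 6]{Zhang}
\begin{equation}\label{eq:eigen}
L\tau=-\tau,\qquad Lf_i=-\tfrac12f_i .
\end{equation}
Let $f_s$ be a compactly supported variation of $f$ with variation field $V$. At $s=0$, the function $\FF_{s\xi,1+sb}(f_s)$ has vanishing first derivative, and its second derivative is
\begin{equation}\label{eq:second}
\FF''(b,\xi,V)=Q(V)-\big(V,2b\tau+df(\xi)\big)-b^2\|\tau\|^2-\tfrac12\|df(\xi)\|^2 .
\end{equation}
See \cite[Proposition 5]{Zhang} or \cite[\S3]{BKS}. The only global input in that computation is \eqref{eq:SE} for polynomial $X$, so it holds when the entropy is finite.

Every nonconstant soliton can be written $f=g\circ\pi$, where $\pi$ is the orthogonal projection with kernel $\{\xi:df(\xi)\equiv0\}$. We call the soliton $g$ the \emph{cross-section} of $f$. It has the same entropy as $f$.

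\begin{defn}
Let $f$ be a nonconstant soliton of finite entropy. It is \emph{$\FF$-stable} if for every smooth compactly supported $V$ there are $b,\xi$ with $\FF''(b,\xi,V)\geq0$. It is \emph{entropy stable} if its cross-section $g$ has no compactly supported variation $g_s$ with $\lambda(g_s)<\lambda(g)$ for all small $s\neq0$. Constant maps count as stable.
\end{defn}

A local minimizer of $\lambda$ in a uniform $C^k$ topology is entropy stable in this sense, because $\lambda(g_s\circ\pi)=\lambda(g_s)$. The next proposition is one direction of \cite[Theorem 1.1]{BKS}, with pointwise polynomial growth replaced by finite entropy. The proof follows \cite{CM}.

\begin{prop}\label{prop:equiv}
The cross-section $g$ of a nonconstant entropy stable soliton is $\FF$-stable.
\end{prop}

\begin{proof}
Suppose that $\FF''(b,\xi,V)<0$ for some compactly supported $V$ and all $b,\xi$. Put $g_s=\exp_g(sV)$ and $\Xi(x_0,t_0,s)=\FF_{x_0,t_0}(g_s)$. The point $(0,1,0)$ is critical for $\Xi$, and the Hessian there is negative definite. In directions with nonzero $s$-component this is our assumption. In the others it follows from \eqref{eq:second}, since $\tau\not\equiv0$ and $dg(\xi)\not\equiv0$ for $\xi\neq0$. So for a small closed ball $\Omega$ around $(0,1)$ and small $\epsilon>0$, the point $(0,1,0)$ is the unique maximum of $\Xi$ on $\Omega\times[-\epsilon,\epsilon]$.

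By Lemma \ref{lem:mono}, outside $\Omega$ we have $\Xi(\cdot,\cdot,0)\leq\max_{\partial\Omega}\Xi(\cdot,\cdot,0)<\lambda(g)$. The energy densities of $g_s$ and $g$ differ by $O(s)$, and only on a fixed compact set. The source of $g$ has dimension $m'\geq3$, so uniformly in $(x_0,t_0)$,
\[
|\Xi(x_0,t_0,s)-\Xi(x_0,t_0,0)|\leq C|s|\min\{t_0,t_0^{1-m'/2}\}\leq C|s|.
\]
Hence $\lambda(g_s)<\lambda(g)$ for all small $s\neq0$, a contradiction.
\end{proof}

Passing to the cross-section preserves $\lambda$ and does not increase $m$. It therefore suffices to prove Theorems \ref{thm:main}--\ref{thm:bound} for $\FF$-stable solitons.

\section{The stability inequality}\label{s:stab}

In this section $f:\R^m\to S^n$ is a nonconstant soliton of finite entropy, and $n\geq3$. We turn $\FF$-stability into an inequality for scalar functions and draw its first consequences.

\subsection{Conformal vector fields}

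For $v\in\R^{n+1}$ let $W_v=v-\ip{v,f}f$. Then $\nabla_iW_v=-\ip{v,f}f_i$, and the soliton equation gives $LW_v=(2P-e)W_v$, as in \cite[\S5]{BKS}. Hence for a function $\phi$,
\begin{equation}\label{eq:LW}
L(\phi W_v)=\phi(2P-e)W_v-(\LL\phi)W_v+2\ip{v,f}\,df(\nabla\phi).
\end{equation}
Set $\hat\tau=\tau/\|\tau\|$, regard it as $\R^{n+1}$-valued, and define the seminorm
\[
a(\phi)=\left|\int\phi\,\hat\tau\right|\leq\|\phi\| .
\]

\begin{prop}\label{prop:stab}
If $f$ is $\FF$-stable and $k=\min\{m,n\}$, then for all $\phi\in W^{1,2}$,
\begin{equation}\label{eq:stab}
\Big(1-\frac2n\Big)\int e\phi^2\leq\int|\nabla\phi|^2+\frac k{2n}\int\phi^2+\frac{a(\phi)^2}{2n}.
\end{equation}
With $k=n$, the inequality remains true when $f$ is regarded as a map on $\R^{m+1}$ that is independent of the last variable.
\end{prop}

\begin{proof}
By density and Fatou's lemma we may take $\phi\in C_c^\infty$. Let $\Pi$ be the $L^2$ projection onto the span of $f_1,\dots,f_m$. Completing squares in \eqref{eq:second} shows that $Q(V)\geq-(V,\hat\tau)^2-\frac12\|\Pi V\|^2$ for compactly supported $V$. Let $V^\top$ be the pointwise projection of $V$ onto the image of $df$. The fields $\tau$ and $f_i$ take values in this image, and $(\tau,f_i)=0$. Bessel's inequality therefore gives $(V,\hat\tau)^2+\|\Pi V\|^2\leq\|V^\top\|^2$, and so
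\[
Q(V)\geq-\tfrac12\|V^\top\|^2-\tfrac12(V,\hat\tau)^2 .
\]
Take $V=\phi W_v$ and sum over an orthonormal basis of vectors $v$. We have $\sum|W_v^\top|^2=\operatorname{rank}df\leq k$ and $\sum(\phi W_v,\hat\tau)^2=a(\phi)^2$, while
\[
\sum Q(\phi W_v)=\sum\int\big(|\nabla\phi|^2|W_v|^2+\phi^2\ip{LW_v,W_v}\big)=\int\big(n|\nabla\phi|^2-(n-2)e\phi^2\big).
\]
This proves \eqref{eq:stab}.

For the last claim, apply \eqref{eq:stab} to $\phi(\cdot,s)$ and integrate in $s$. The final term becomes $\frac1{2n}\|J\|^2$, where $J(s)=\int\phi(\cdot,s)\hat\tau$. By \eqref{eq:herm}, $\|J\|^2\leq|\bar J|^2+2\|J'\|^2\leq a(\phi)^2+2\|\partial_s\phi\|^2$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Taking $\phi=1$ gives $(n-2)E\leq\frac12(n+a(1)^2)$. If $a(1)=1$, then $\hat\tau$ would be a constant unit vector, whereas $\tau(0)=0$. So $a(1)<1$, and Lemma \ref{lem:mono} finishes the proof.
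\end{proof}

\subsection{The Bochner formula}

We will take $\phi=w$, whose integrability is not known in advance. Put
\[
Y=\int e^2,\qquad D=\int|S|^2,\qquad G=\int|\nabla w|^2\leq D.
\]
A \emph{cutoff} is a function $\eta\in C_c^\infty$ with $0\leq\eta\leq1$ and $|\nabla\eta|\leq1$. A subscript $\eta$ means that $\eta^2$ is inserted in the integral, and we set $R_\eta=E+\sqrt{ED_\eta}$.

\begin{lemma}\label{lem:cut}
Suppose \eqref{eq:stab} holds with $k=n$. Let $\eta$ be a cutoff, and let $u$ be locally Lipschitz with $0\leq u\leq w$ and $|\nabla u|\leq|S|$. Then
\begin{equation}\label{eq:cut}
\Big|Y_\eta-D_\eta-\int\eta^2|P|^2\Big|\leq2R_\eta,\qquad\Big(1-\frac2n\Big)\int\eta^2eu^2\leq\int\eta^2|\nabla u|^2+2R_\eta .
\end{equation}
If $Y+D<\infty$, then
\begin{equation}\label{eq:boch}
Y=D+\int|P|^2+\tfrac12E .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:eigen} we obtain $\frac12\LL e=|S|^2+|P|^2+\frac12e-e^2$. Multiply by $\eta^2$ and use
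\[
\Big|\frac12\int\eta^2\LL e\Big|=2\Big|\int\eta w\nabla\eta\cdot\nabla w\Big|\leq2\|w\nabla\eta\|\sqrt{D_\eta}.
\]
This gives the first inequality, and also \eqref{eq:boch} on letting $\eta\to1$. The second inequality is \eqref{eq:stab} with $\phi=\eta u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mn}}

The refined Kato inequality for harmonic maps relies on $S$ being trace free. For a soliton the trace is $\tau$, and we compensate for it with a multiple of $x\cdot\nabla e$.

\begin{lemma}\label{lem:kato}
Let $m\leq n$ and $\QQ=m|S|^2-(m+1)|\nabla w|^2$. Almost everywhere,
\begin{equation}\label{eq:kato}
\QQ+\frac m{m-1}\,w\,x\cdot\nabla w\geq-\frac{m^2}{4(m-1)^3}|x|^2e .
\end{equation}
Moreover $\QQ\geq c|S|^2-C|x|^2e$, with $c,C>0$ depending only on $m$.
\end{lemma}

\begin{proof}
Since $\nabla w=0$ almost everywhere on $\{w=0\}$, we may work at a point where $w>0$. In this proof sums are written out. Rotate coordinates so that $f_i=s_iw\,\xi_i$ with orthonormal $\xi_i$ and $s_i\geq0$; then $\sum s_i^2=1$. Put $S^l_{ij}=\ip{S_{ij},\xi_l}$, $\alpha_i=S^i_{ii}$, $c_i=(1-s_i^2)^{1/2}$ and $t_i=\frac12x_iw$. By Cauchy--Schwarz,
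\[
\partial_iw=\sum_js_jS^j_{ij}=s_i\alpha_i+c_i\beta_i\quad\text{for some $\beta_i$ with}\quad\beta_i^2\leq\sum_{j\neq i}(S^j_{ij})^2 .
\]
In particular $(\partial_iw)^2\leq\alpha_i^2+\beta_i^2$. The soliton equation reads $\sum_jS^i_{jj}=s_it_i$. Keeping only the components $S^i_{ii}$ and, for $j\neq i$, the components $S^j_{ij}$, $S^j_{ji}$, $S^i_{jj}$, we find
\[
|S|^2\geq\sum_i\Big(\alpha_i^2+2\beta_i^2+\frac{(s_it_i-\alpha_i)^2}{m-1}\Big).
\]
Also $w\,x\cdot\nabla w=2\sum_it_i(s_i\alpha_i+c_i\beta_i)$. The terms in $s_it_i\alpha_i$ cancel, leaving
\[
\QQ+\frac m{m-1}\,w\,x\cdot\nabla w\geq\sum_i\Big(\frac{\alpha_i^2}{m-1}+(m-1)\beta_i^2-\frac{2m}{m-1}|t_i\beta_i|\Big).
\]
Minimizing in $\alpha_i$ and $\beta_i$ gives \eqref{eq:kato}, since $\sum t_i^2=\frac14|x|^2e$. Young's inequality in the same display gives $\QQ\geq c|\nabla w|^2-C|x|^2e$. The last claim then follows from $m|S|^2=\QQ+(m+1)|\nabla w|^2$.
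\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mn}]
Suppose $f$ is nonconstant and $\FF$-stable, so that $3\leq m<n$. We have $1-\frac2n\geq\frac{m-1}{m+1}$, and $|P|^2\geq e^2/m$ because $P$ has rank at most $m$. Thus \eqref{eq:cut} with $u=w$ gives
\[
mD_\eta-CR_\eta\leq(m-1)Y_\eta\leq(m+1)G_\eta+CR_\eta .
\]
By the last part of Lemma \ref{lem:kato}, $D_\eta\leq CR_\eta$. So $D_\eta$ and $Y_\eta$ are bounded independently of $\eta$, and $Y+D<\infty$.

Now \eqref{eq:boch}, and \eqref{eq:stab} with $\phi=w$ and $k=m$, give
\[
mD+\frac m2E\leq(m-1)Y\leq(m+1)G+\frac{m+1}2E .
\]
Hence $\int\QQ\leq\frac12E$. On the other hand, $\int e|x|^2=2(m-2)E$ and $\int w\,x\cdot\nabla w=\frac12\int e(\frac12|x|^2-m)=-E$. Integrating \eqref{eq:kato} yields
\[
\int\QQ\geq\Big(\frac m{m-1}-\frac{m^2(m-2)}{2(m-1)^3}\Big)E=\Big(\frac12+\frac{m^2-m+1}{2(m-1)^3}\Big)E,
\]
which is a contradiction.
\end{proof}

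\section{A lower bound for the entropy}\label{s:lower}

The maps in this section need not be solitons. We first compare the Gaussian energy of a map with that of a radial projection, and then apply the comparison at every center and scale.

\begin{lemma}\label{lem:var}
Let $31\leq d\leq m$, split $x=(y,z)\in\R^d\times\R^{m-d}$, and let $g:\R^m\to S^n$ be smooth with $\|dg\|<\infty$. Put $N=\|g_r\|^2+\|d_zg\|^2$. Then
\[
\|dg\|^2\geq\frac{d-1}{2(d-2)}+\frac N{10}-|\bar g|^2-2\left|\int d_zg\right|^2 .
\]
\end{lemma}

\begin{proof}
Let $u$ be the average of $g$ over rotations of $y$. The Poincar\'e inequality on each sphere $\{|y|=r\}\times\{z\}$, together with $|g|=1$ and \eqref{eq:moments}, gives
\begin{equation}\label{eq:shell}
\|dg\|^2\geq N+(d-1)\int\frac{1-|u|^2}{r^2}=N+\frac{d-1}{2(d-2)}-(d-1)\int\frac{|u|^2}{r^2}.
\end{equation}
We have $\|du\|^2\leq N$, $\bar u=\bar g$, $\int d_yu=0$ and $\int d_zu=\int d_zg$. So by \eqref{eq:herm},
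\[
\|u\|^2\leq|\bar g|^2+2\left|\int d_zg\right|^2+N.
\]
Expanding $0\leq\|du+4r^{-2}u\otimes y\|^2$ and integrating the cross term by parts gives the Hardy inequality
\[
4(d-6)\int\frac{|u|^2}{r^2}\leq\|du\|^2+2\|u\|^2\leq3N+2|\bar g|^2+4\left|\int d_zg\right|^2 .
\]
Since $\frac{d-1}{4(d-6)}\leq\frac3{10}$ for $d\geq31$, substitution in \eqref{eq:shell} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Adding variables changes neither $\lambda(f)$ nor $\bar f$, so assume $m\geq n+1$. Suppose that
\[
2\lambda(f)+|\bar f|^2=\frac{n-1}{2(n-2)}-2c^2,\qquad c>0 .
\]
In particular $|\bar f|<1$. Let $U(x,t)=\int f(x+\sqrt t\,\xi)\,d\gamma(\xi)$ be the solution of the linear heat equation with initial data $f$. Then $U(0,1)=\bar f$, and $|\partial_tU|\leq C_m/t$ because $|f|=1$.

Consider any point with $U(x,t)=\bar f$, and put $g=f(x+\sqrt t\,\cdot)$. Then
\[
\bar g=\bar f,\qquad\|dg\|^2\leq2\lambda(f),\qquad\int dg=\sqrt t\,d_xU.
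\]
The last matrix has $n+1$ rows; let $\sigma$ be the least of its $n+1$ singular values. Apply Lemma \ref{lem:var} with $d=n$, taking the $y$-space to be spanned by the first $n$ right singular vectors. Then $|\int d_zg|=\sigma$, and the lemma gives $\sigma\geq c$.

So $d_xU$ is surjective along the level set $\{U=\bar f\}$, and we may solve
\[
\dot x=-(d_xU)^T\big(d_xU\,(d_xU)^T\big)^{-1}\partial_tU,\qquad x(1)=0,
\]
for decreasing $t$. The solution stays in the level set and satisfies $|\dot x|\leq C_mc^{-1}t^{-1/2}$. It therefore exists on $(0,1]$ and has a limit $x_*$ as $t\to0$. Since $f$ is bounded and continuous, $\bar f=U(x(t),t)\to f(x_*)$. This contradicts $|\bar f|<1$.

For sharpness, take $f_\epsilon(x)=(x,\epsilon)/\sqrt{|x|^2+\epsilon^2}$ on $\R^n$. Its mean tends to zero with $\epsilon$, and
\[
|df_\epsilon|^2=\frac{n-1}{|x|^2+\epsilon^2}+\frac{\epsilon^2}{(|x|^2+\epsilon^2)^2}\leq\frac{n-1}{|x|^2}.
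\]
Gaussian averages of $|x|^{-2}$ at a given scale are largest when centered at the origin, so $2\lambda(f_\epsilon)\leq\frac{n-1}{2(n-2)}$.
\end{proof}

\section{Instability in high dimensions}\label{s:high}

We now prove Theorem \ref{thm:main}. Suppose that $f$ is a nonconstant $\FF$-stable soliton of finite entropy. Theorem \ref{thm:mn} gives $m\geq n$. Adding a variable if necessary, we assume that $m\geq n+1$ and that \eqref{eq:stab} holds with $k=n$. Throughout this section $n$ is larger than a universal constant, and \emph{the constants $c$, $C$ and those implicit in $O(\cdot)$ are independent of $m$, $n$ and $f$}. Put
\[
\Po=P-\frac en\,\mathrm{Id},\qquad K=\int|\Po|^2,\qquad E_*=\frac n{2(n-1)},
\]
and note that $|P|^2=|\Po|^2+e^2/n$. The proof consists of three successively finer estimates, Lemmas \ref{lem:rough}, \ref{lem:density} and \ref{lem:energy}.

\subsection{A truncated norm}

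The inequality $|\nabla w|\leq|S|$ is nearly sharp where $df$ has rank one and $m$ is large. We improve it by discounting the large singular values of $df$. For $\frac2n\leq\epsilon\leq\frac12$ define
\[
\psi=\max\big\{\ip{df,B}:B\in\mathrm{Hom}(\R^m,T_fS^n),\ |B|\leq1,\ |B|_{\op}^2\leq\epsilon\big\}.
\]

\begin{lemma}\label{lem:psi}
The function $\psi$ is locally Lipschitz, $0\leq\psi\leq w$, and almost everywhere
\[
|\nabla\psi|^2\leq\frac{1+\epsilon}2|S|^2,\qquad w^3(w-\psi)\leq\frac4\epsilon|\Po|^2 .
\]
In particular $e(e-\psi^2)\leq\frac8\epsilon|\Po|^2$ and $(w-\psi)^4\leq\frac4\epsilon|\Po|^2$.
\end{lemma}

\begin{proof}
In a local orthonormal frame of $f^*TS^n$, $\psi$ is a fixed norm of the matrix of $df$, so it is locally Lipschitz. At a point of differentiability, choose a maximizer $B$ and extend it by parallel transport along rays. Then $\psi-\ip{df,B}$ has a minimum at that point. Hence, for a unit vector $\xi$,
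\[
\partial_\xi\psi=\xi_i\ip{S_{ij},B_j}=\ip{S_{ij},\tfrac12(\xi_iB_j+\xi_jB_i)}.
\]
The symmetrized tensor has squared norm $\frac12|B|^2+\frac12|B\xi|^2\leq\frac{1+\epsilon}2$. This proves the gradient bound.

Where $w>0$, let $\kappa_j$ be the eigenvalues of $P$. Take $B$ to be $df/w$ followed by the projection onto the eigenspaces with $\kappa_j\leq\epsilon e$. This $B$ is admissible, so $w(w-\psi)\leq\sum_{\kappa_j>\epsilon e}\kappa_j$. If $\kappa_j>\epsilon e\geq2e/n$, then $\epsilon e\kappa_j\leq\kappa_j^2\leq4(\kappa_j-e/n)^2$. Summing over these $j$ gives the second bound.
\end{proof}

\begin{lemma}\label{lem:AB}
We have $Y+D<\infty$, and
\begin{align}
Y-\tfrac12E&=D+K+\frac Yn,\label{eq:B0}\\
D-G+K&\leq\frac Yn+\frac{a(w)^2}{2n},\label{eq:B1}\\
\frac{1-\epsilon}2D&\leq\frac Yn+\frac8\epsilon K+\frac{a(\psi)^2}{2n}.\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:cut} with $u=w$, and with $u=\psi$ for $\epsilon=\frac12$. Up to errors $O(R_\eta)$ we obtain
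\[
\Big(1-\frac1n\Big)Y_\eta=D_\eta+K_\eta,\qquad\Big(1-\frac2n\Big)Y_\eta\leq D_\eta,\qquad\Big(1-\frac2n\Big)Y_\eta\leq\frac34D_\eta+16K_\eta .
\]
The first two relations give $K_\eta\leq Y_\eta/n+O(R_\eta)$. The third then gives $D_\eta+K_\eta\leq65Y_\eta/n+O(R_\eta)$. Returning to the first, $Y_\eta+D_\eta=O(R_\eta)$, and so $Y+D<\infty$.

Now \eqref{eq:B0} is \eqref{eq:boch}. By Lemma \ref{lem:psi}, the choices $\phi=w$ and $\phi=\psi$ in \eqref{eq:stab} give
\[
Y-\tfrac12E-\frac{2Y}n\leq G+\frac{a(w)^2}{2n},\qquad Y-\tfrac12E-\frac{2Y}n\leq\frac{1+\epsilon}2D+\frac8\epsilon K+\frac{a(\psi)^2}{2n}.
\]
Substituting \eqref{eq:B0} yields \eqref{eq:B1} and \eqref{eq:B2}.
\end{proof}

\subsection{Rough estimates}

The next lemma is where the eigenvalue of $\tau$ is used to make $a(\phi)$ small.

\begin{lemma}\label{lem:a}
If $\phi$ is smooth and $\phi,\nabla\phi,\LL\phi$ are bounded, then
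\[
a(\phi)\leq2\max_{|v|=1}\big\|(L+\tfrac12)(\phi W_v)\big\| .
\]
\end{lemma}

\begin{proof}
Let $V=\phi W_v$. Since $Y<\infty$, \eqref{eq:LW} shows that $LV\in L^2$. Let $\eta=\eta_0(x/R)$, where $\eta_0$ is a fixed cutoff equal to $1$ on $B_1$. By \eqref{eq:eigen}, $(L(\eta V),\hat\tau)=-(\eta V,\hat\tau)$. The difference $L(\eta V)-\eta LV$ vanishes on $B_R$ and is bounded by a multiple of $1+w$, uniformly in $R\geq1$. Letting $R\to\infty$ gives
\[
\big((L+\tfrac12)V,\hat\tau\big)=-\tfrac12(V,\hat\tau)=-\tfrac12\Big\langle v,\int\phi\hat\tau\Big\rangle .
\]
Now apply Cauchy--Schwarz and maximize over $v$.
\end{proof}

Write $f=\bar f+Ax+h$ as in \eqref{eq:herm}.

\begin{lemma}\label{lem:rough}
Each of the following quantities is $O(n^{-1})$:
\[
E-\tfrac12,\quad Y-\tfrac14,\quad D,\quad\|P\|^2,\quad\|h\|^2+\|dh\|^2,\quad\|e-\tfrac12\|^2,\quad|\bar f|,\quad a(w)^2 .
\]
\end{lemma}

\begin{proof}
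By \eqref{eq:B0}, both $a(w)^2$ and $a(\psi)^2$ are at most $E\leq2Y$. So \eqref{eq:B1}, and \eqref{eq:B2} with $\epsilon=\frac12$, give $D+K=O(Y/n)$. Then \eqref{eq:B0} shows that $Y\leq E$ and $Y-\frac12E=O(E/n)$. Since $|\LL f|=e$, we deduce from \eqref{eq:herm} and \eqref{eq:herm2} that $\|h\|^2\leq\|dh\|^2=O(E/n)$.

The soliton equation gives $\int ef=0$, and $\int ex_i=0$ by \eqref{eq:ids}. Therefore $E\bar f=-\int(e-E)h$, and
\begin{equation}\label{eq:mean}
E|\bar f|\leq\|e-E\|\,\|h\| .
\end{equation}
As $\|e-E\|^2\leq Y\leq E$, this gives $|\bar f|^2=O(n^{-1})$. By \eqref{eq:herm}, and by \eqref{eq:stab} with $\phi=1$,
\[
\tfrac12(1-|\bar f|^2)\leq E\leq\frac{n+1}{2(n-2)}.
\]
Thus $E=\frac12+O(n^{-1})$, and the claims about $Y$, $D$, $P$ and $h$ follow. Next, $\|e-E\|^2=Y-E^2=O(n^{-1})$, and now \eqref{eq:mean} improves to $|\bar f|=O(n^{-1})$.

Finally, Lemma \ref{lem:a} and \eqref{eq:LW} give $a(1)\leq2\|e-\frac12\|+4\|P\|$. Since $|w-2^{-1/2}|\leq\sqrt2\,|e-\frac12|$, we conclude that $a(w)\leq a(1)+\sqrt2\,\|e-\frac12\|=O(n^{-1/2})$.
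\end{proof}

\subsection{Comparison with the radial projection}

The matrix $A$ has rank at most $n+1\leq m$. Split $x=(y,z)$ with $y\in\R^{n+1}$ so that $A$ vanishes on the $z$-directions. Then $d_zf=d_zh$ and $\int d_zf=0$. With $N=\|f_r\|^2+\|d_zf\|^2$, Lemmas \ref{lem:var} and \ref{lem:rough} give
\begin{equation}\label{eq:coer}
E\geq E_*+\frac N{10}-O(n^{-2}),\qquad N=O(n^{-1}),\qquad\|d_yf\|^2=\frac12+O(n^{-1}).
\end{equation}
Put $q=r^2-2(n+1)$. By \eqref{eq:moments} and \eqref{eq:ids},
\begin{equation}\label{eq:q}
\int q=0,\qquad\|q\|^2=8(n+1),\qquad\int eq=-4\|d_yf\|^2=-2+O(n^{-1}).
\end{equation}
Since $r^2/2$ is a chi-square variable with $n+1$ degrees of freedom, we also have the standard estimates
\begin{equation}\label{eq:chi}
\|r^{\pm1}\|_{L^8}=O(n^{\pm1/2}),\qquad\|r^2-2n\|_{L^8}=O(n^{1/2}),\qquad\gamma(\{r^2<n\})\leq\exp(-cn).
\end{equation}

For the map $y/r$ one has $\Po=0$ and $e=n/r^2$. Lemma \ref{lem:rough} already gives these relations for $f$ up to $O(n^{-1/2})$ in $L^2$. We need a slightly better rate.

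\begin{lemma}\label{lem:density}
Let $\rho=e-E+\frac q{4n}$. Then
\[
K=O(n^{-5/4}),\qquad\|\rho\|=O(n^{-9/16}),\qquad\Big\|e-\frac n{r^2}\Big\|=O(n^{-9/16}).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We bound $D-G$ from below. Where $w>0$, put $Z_{ij}=S_{ij}-w^{-1}(\partial_iw)f_j$. Then $|Z|^2=|S|^2-|\nabla w|^2$. Viewing $y$ as a vector in $\R^m$, the symmetry of $S$ gives
\[
y_j\ip{Z_{ij},f_i}=w\,y\cdot\nabla w-w^{-1}\ip{df(y),df(\nabla w)} .
\]
Since $|P|_{\op}\leq w|P|^{1/2}$, it follows that $|w\,y\cdot\nabla w|\leq|Z|wr+|P|^{1/2}|\nabla w|r$. Integration by parts and \eqref{eq:q} give $\int w\,y\cdot\nabla w=\frac14\int eq=-\frac12+O(n^{-1})$. By H\"older's inequality,
\[
\frac12+O(n^{-1})\leq(D-G)^{1/2}\Big(\int er^2\Big)^{1/2}+G^{1/2}\|P\|^{1/2}\|r\|_{L^4}.
\]
The last term is $O(n^{-1/4})$, and $\int er^2=2(n+1)E+\int eq=n+O(1)$. Hence
\[
D-G\geq\frac1{4n}-O(n^{-5/4}).
\]
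The right side of \eqref{eq:B1} is $\frac1{4n}+O(n^{-2})$, so $K=O(n^{-5/4})$.

\textbf{Step 2.} Take $\epsilon=n^{-1/8}$, so that $K/\epsilon=O(n^{-9/8})$. By Lemma \ref{lem:psi}, $\|w-\psi\|^2\leq2(K/\epsilon)^{1/2}$. Therefore $a(\psi)^2\leq2a(w)^2+2\|w-\psi\|^2=O(n^{-9/16})$. Now \eqref{eq:B2} and \eqref{eq:B0} give
\[
D\leq\frac1{2n}+O(n^{-9/8}),\qquad Y-\tfrac12E\leq\frac3{4n}+O(n^{-9/8}).
\]
By \eqref{eq:coer}, $E(E-\frac12)\geq\frac1{4n}-O(n^{-2})$. Thus
\[
\|e-E\|^2=\big(Y-\tfrac12E\big)-E\big(E-\tfrac12\big)\leq\frac1{2n}+O(n^{-9/8}).
\]

\textbf{Step 3.} Using \eqref{eq:q},
\[
\|\rho\|^2=\|e-E\|^2+\frac1{2n}\int eq+\frac{\|q\|^2}{16n^2}\leq\frac1{2n}-\frac1n+\frac1{2n}+O(n^{-9/8})=O(n^{-9/8}).
\]
Finally,
\[
e-\frac n{r^2}=\rho+\Big(E-\frac12\Big)+\frac1{2n}-\frac{(r^2-2n)^2}{4nr^2},
\]
and by \eqref{eq:chi} the last three terms are $O(n^{-1})$ in $L^2$.
\end{proof}

\begin{lemma}\label{lem:energy}
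We have $E\leq E_*+O(n^{-17/8})$ and $|\bar f|^2=O(n^{-17/8})$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that $a(1/r)=O(n^{-17/16})$. Fix a smooth $\chi:\R\to[0,1]$ which vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. Put $\phi=\chi(r^2/n)/r$. Since $-\LL(1/r)=(n-2)r^{-3}-\frac12r^{-1}$, formula \eqref{eq:LW} shows that on $\{r^2\geq n\}$,
\[
(L+\tfrac12)(\phi W_v)=\frac1r\left[\Big(1-\frac2n\Big)\Big(\frac n{r^2}-e\Big)W_v+2\Po W_v-\frac2r\ip{v,f}f_r\right].
\]
On $\{\frac n2\leq r^2<n\}$ we have $|\phi|+|\nabla\phi|+|\LL\phi|\leq Cn^{-1/2}$. So for $|v|=1$, the left side is bounded there by $Cn^{-1/2}(1+|e-n/r^2|)$. It vanishes for smaller $r$. Lemma \ref{lem:a} and \eqref{eq:chi} now give
\[
a(\phi)\leq Cn^{-1/2}\Big(\Big\|e-\frac n{r^2}\Big\|+\sqrt K+\sqrt{N/n}+\exp(-cn)\Big)=O(n^{-17/16}).
\]
By \eqref{eq:chi}, $\|\phi-1/r\|$ is exponentially small in $n$, which proves the claim.

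\textbf{Step 2.} The function $1/r$ lies in $W^{1,2}$, and \eqref{eq:moments} gives
\[
\int\Big(|\nabla r^{-1}|^2+\tfrac12r^{-2}\Big)=\frac{n-2}{4(n-1)(n-3)}.
\]
Inserting $1/r$ in \eqref{eq:stab}, we find
\begin{equation}\label{eq:weighted}
(n-3)\int\frac e{r^2}\leq\frac12E_*+\frac12a(1/r)^2 .
\end{equation}
Next apply \eqref{eq:SE} with $X=y/(r^2+\delta)$ and let $\delta\to0$. This is justified because $e$ and $r^{-2}$ lie in $L^2$. The outcome is
\begin{equation}\label{eq:virial}
\frac12E=(n-3)\int\frac e{r^2}+\int\frac{2|d_zf|^2+4|f_r|^2}{r^2}.
\end{equation}
The part of the last integral over $\{r^2\geq n\}$ is at most $4N/n$. The rest is at most $4\|e\|\,\|r^{-2}\|_{L^4}\,\gamma(\{r^2<n\})^{1/4}$, which is exponentially small. Combining \eqref{eq:weighted}, \eqref{eq:virial} and Step 1,
\[
E\leq E_*+\frac{8N}n+O(n^{-17/8}).
\]
Together with \eqref{eq:coer} this forces $N=O(n^{-2})$, and hence $E\leq E_*+O(n^{-17/8})$.

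\textbf{Step 3.} By \eqref{eq:ids}, $\rho$ is orthogonal to all affine functions. Also $\int qf=2\int rf_r$, by integration by parts. So $\int ef=0$ becomes
\[
E\bar f=-\int\rho f+\frac1{4n}\int qf=-\int\rho h+\frac1{2n}\int rf_r .
\]
Therefore
\[
E|\bar f|\leq\|\rho\|\,\|h\|+\frac1{2n}\|r\|\sqrt N=O(n^{-17/16})+O(n^{-3/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:mono}, $2\lambda(f)=E$. Theorem \ref{thm:lower} and Lemma \ref{lem:energy} give
\[
E_*+\frac1{2(n-1)(n-2)}=\frac{n-1}{2(n-2)}\leq E+|\bar f|^2\leq E_*+Cn^{-17/8}.
\]
The constant $C$ is universal, so this is impossible once $n$ exceeds a universal constant $n_0$.
\end{proof}

\subsection{Conjectural picture}

In view of \cite{BW} and \cite{AKS}, we expect that Theorem \ref{thm:main} holds with $n_0=7$. We also expect that for $3\leq n\leq6$ the corotational solitons of \cite{BD,AKS} are $\FF$-stable without any symmetry restriction, which would show that the hypothesis $m<n$ in Theorem \ref{thm:mn} is optimal. Neither statement is proved here.

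In the ranges covered by Theorems \ref{thm:main} and \ref{thm:mn}, every nonconstant soliton of finite entropy admits arbitrarily small perturbations of strictly lower entropy. This suggests that, in those ranges, a generic harmonic map flow into $S^n$ develops no type I singularities. A proof would require realizing these perturbations through changes of the initial data, which we do not address.

\begin{thebibliography}{99}

\bibitem{AKS} J. Angerer, S. Kistner and B. Sch\"orkhuber, \emph{Existence of a stable shrinker for the corotational harmonic map heat flow in higher space dimensions}, arXiv:2607.27072.

\bibitem{BD} P. Biernat and R. Donninger, \emph{Construction of a spectrally stable self-similar blowup solution to the supercritical corotational harmonic map heat flow}, Nonlinearity \textbf{31} (2018).

\bibitem{BDS} P. Biernat, R. Donninger and B. Sch\"orkhuber, \emph{Stable self-similar blowup in the supercritical heat flow of harmonic maps}, Calc. Var. Partial Differential Equations \textbf{56} (2017).

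\bibitem{BW} P. Bizo\'n and A. Wasserman, \emph{Nonexistence of shrinkers for the harmonic map flow in higher dimensions}, Int. Math. Res. Not. (2015), 7757--7762.

\bibitem{BKS} J. Boling, C. Kelleher and J. Streets, \emph{Entropy, stability and harmonic map flow}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5769--5808; arXiv:1506.07567.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

\bibitem{CM2} T. H. Colding and W. P. Minicozzi II, \emph{Complexity of parabolic systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020), 83--135.

\bibitem{Fan} H. Fan, \emph{Existence of the self-similar solutions in the heat flow of harmonic maps}, Sci. China Ser. A \textbf{42} (1999), 113--132.

\bibitem{GH} M. Grayson and R. S. Hamilton, \emph{The formation of singularities in the harmonic map heat flow}, Comm. Anal. Geom. \textbf{4} (1996), 525--546.

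\bibitem{HNPTW} Y. Hwang, J. Neeman, O. Parekh, K. Thompson and J. Wright, \emph{Unique Games hardness of Quantum Max-Cut, and a conjectured vector-valued Borell's inequality}, arXiv:2111.01254.

\bibitem{Li} X. Li, \emph{Optimal regularity of stable harmonic maps to spheres}, arXiv:2608.20272.

\bibitem{LW} F.-H. Lin and C.-Y. Wang, \emph{Stable stationary harmonic maps to spheres}, Acta Math. Sin. (Engl. Ser.) \textbf{22} (2006), 319--330.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. \textbf{78} (1984), 89--100.

\bibitem{Struwe} M. Struwe, \emph{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. \textbf{28} (1988), 485--502.

\bibitem{Zhang} Y. Zhang, \emph{$\FF$-stability of self-similar solutions to harmonic map heat flow}, Calc. Var. Partial Differential Equations \textbf{45} (2012), 347--366.

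\end{thebibliography}

\end{document}
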